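\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\He}{\mathrm{He}}

\begin{document}

\begin{center}
{\LARGE\bf Every pure non-Gaussian state is a magic state
for linear optics with homodyne detection}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.4cm}

\begin{abstract}
We show that linear optics with homodyne detection, supplied with copies of any one pure non-Gaussian state,
approximates every bosonic channel and simulates every qubit circuit with polylogarithmic overhead.
\end{abstract}

\section{Introduction}

Throughout, ${\cal F}_k$ is the Fock space of $k$ bosonic modes, that is, the space of entire functions $f$ on $\C^k$ with
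$\|f\|^2=\pi^{-k}\int|f(z)|^2e^{-|z|^2}dz<\infty$. The letter $\xi$ stands for a real standard normal variable, and
$\He_n(y)=\E\,(y+i\xi)^n$ is the $n$-th Hermite polynomial. We identify ${\cal F}_1$ with $L^2(\R)$ by sending $z^n$ to
$\pi^{-1/4}\He_n(\sqrt2x)e^{-x^2/2}$. The position and momentum of a mode are $x$ and $p=-i\,d/dx$.\\

A \textit{state} is a positive operator $\rho=\sum_jf_jf_j^*$ of trace one on some ${\cal F}_m$. Sets of states carry the
trace norm topology. The \textit{Husimi function} of $\rho$ is
$$Q_\rho(a)=\pi^{-m}e^{-|a|^2}\sum_j|f_j(a)|^2,\qquad a\in\C^m.$$
A pure state $ff^*$ is \textit{Gaussian} if $f$ is the exponential of a polynomial of degree at most two. A unitary is
\textit{Gaussian} if it conjugates positions and momenta into affine combinations of positions and momenta.\\

The following operations are called \textit{free}: adding a mode in the vacuum state $f=1$; discarding a mode;
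a displacement $e^{i(ax+bp)}$ with $a,b\in\R$; an interferometer $f\mapsto f\circ R$ with $R$ a unitary matrix; and
\textit{homodyne detection}, which measures the position of a mode, destroys that mode, and records which cell of a finite
Borel partition of $\R$ contains the result. Squeezing and photon counting are not free.
Random choices are obtained by measuring the vacuum.\\

A \textit{$\rho$-protocol} consists of a bounded number of steps. Each step is a free operation or the addition of a copy
of $\rho$, and is chosen according to the earlier records. A protocol which starts with $k$ modes and always ends with
$l$ modes defines a channel, by averaging over \textit{all} records. In particular, there is no post-selection.\\

We call $\rho$ \textit{universal} if, for every channel $\Lambda$ from $k\ge0$ modes to $l\ge1$ modes, there are
$\rho$-protocols $\Lambda_n$ such that $(\Lambda_n\otimes{\rm id})(\sigma)\to(\Lambda\otimes{\rm id})(\sigma)$ for every joint
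state $\sigma$ of the input and a reference system.
We call $\rho$ \textit{magic} if there is a constant $c$ such that the output of every qubit circuit of size $N$ can be sampled,
within $\varepsilon$ in total variation, by a $\rho$-protocol with $O(N\log^c(N/\varepsilon))$ steps. Here the steps must come
from a fixed finite list, up to the choice of the modes on which they act, and the classical control must run in polynomial time.\\

Free operations preserve non-negativity of the Wigner function, so a Gaussian state is not universal (see~\cite{AGPF}).
Moreover, Gaussian circuits can be simulated classically (see~\cite{BSBN}). This leaves the following problem.

\begin{question}\label{q}
Which pure non-Gaussian states are universal, and which are magic?
\end{question}

All of them have both properties. We deduce this from a criterion which also applies to mixed states.
It requires no assumption on the energy of $\rho$ or on its number of modes.

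\begin{theorem}[$Q_\rho$ has a zero]\label{thm:main}
\ \\
a) The state $\rho$ is universal.\\
b) Every state in some neighbourhood of $\rho$ is magic.
\end{theorem}

\begin{corollary}\label{coro:main}
\ \\
a) Every pure non-Gaussian state is universal and magic.\\
b) Every non-Gaussian unitary maps some displaced vacuum to a state which is universal and magic.\\
c) The magic states on $m$ modes contain a dense open set of states.
\end{corollary}

The analogue of Question~\ref{q} for Clifford circuits goes back to Bravyi and Kitaev~\cite{BK}, and Reichardt~\cite{R} proved
that every pure non-stabilizer state of a qubit is magic. Hebenstreit, Jozsa, Kraus, Strelchuk and Yoganathan~\cite{HJKSY}
proved that every pure non-Gaussian state of fermions is magic for matchgate circuits.\\

For bosons, even when squeezing is allowed, the results known to us concern particular families: cubic phase states~\cite{GKP},
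Gottesman--Kitaev--Preskill (GKP) states~\cite{BPAKM}, and cat states, from which GKP states can be bred~\cite{VSG,WT}.
Etesse, Kanseri and Tualle-Brouri~\cite{EKT} build one-mode states out of states with at most one photon by homodyne heralding.
Albarelli, Genoni, Paris and Ferraro~\cite{AGPF} observe that copies of the cubic phase state generate all states, and report
the suggestion, going back to~\cite{GS}, that Fock states do the same. Calcluth, Reichel, Ferraro and Ferrini~\cite{CRFF} point out
the absence of a sufficient criterion applicable to an arbitrary state. They give one for circuits which are also supplied with
ideal GKP states. In Theorem~\ref{thm:main}, $\rho$ is the only non-classical input.\\

In the case of pure states, Hudson's theorem (see~\cite{H,SC}) and Corollary~\ref{coro:main} show that universality is
equivalent to Wigner negativity. The simulable Wigner-negative circuits discussed in~\cite{CRFF} do not contradict this,
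since they start from ideal GKP states and have no access to the vacuum.\\

In the case of gates, Lloyd and Braunstein~\cite{LB} argued, by computing commutators, that Gaussian Hamiltonians together with a
polynomial Hamiltonian of degree at least three are universal. Corollary~\ref{coro:main} covers every fixed non-Gaussian unitary,
with no regularity assumption and no access to its inverse. It uses measurements, so it says nothing about the group generated by
this unitary and the Gaussian ones.\\

In the case of mixed states, Theorem~\ref{thm:main} applies to every state with no vacuum component, for instance to photon-added
thermal states of any temperature. We do not classify all magic mixed states. The free operations are assumed to be perfect, and
we make no attempt to estimate the constants, which depend on~$\rho$.

\section{Reachable states}

We fix a state $\rho$ and let ${\cal S}$ be the closure of the set of outputs of $\rho$-protocols without input.
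It contains $\rho$ and the vacuum, and it is stable under tensor products and finite mixtures.
Let ${\cal C}_k$ consist of $0$ and of the $f\in{\cal F}_k$ with $ff^*/\|f\|^2\in{\cal S}$. This set is closed in ${\cal F}_k$
and stable under multiplication by scalars.

\begin{lemma}\label{lem:ops}
\ \\
a) Let $\sum_jf_jf_j^*\in{\cal S}$ be a state on $m$ modes, and let $\alpha(z)=Az+b$ be an affine map from $\C^k$ to $\C^m$ with
$\|A\|<1$. Then $\sum_j(f_j\circ\alpha)(f_j\circ\alpha)^*$ has finite trace, and it is zero or a multiple of an element of ${\cal S}$.\\
b) If $g(z,u)\in{\cal C}_{k+1}$ is a polynomial, with $z\in\C^k$ and $u\in\C$, then $\E\,g(z,i\xi)\in{\cal C}_k$.
\end{lemma}

{\bf Proof\ }
We first check that ${\cal S}$ is stable under conditioning. Apply free operations to $\sigma\in{\cal S}$, and let $\tau$ be the
output conditioned on a record of positive probability. Replace $\sigma$ by a nearby output of a $\rho$-protocol.
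The record still has a probability $\kappa>0$, and the conditional output is close to $\tau$. Now run the whole procedure $n$ times,
keep the first successful output, and return the vacuum if there is none. This adds an error of at most $2(1-\kappa)^n$.
Hence $\tau\in{\cal S}$.\\
a) The matrix $A'=(1-AA^*)^{1/2}$ is invertible, and $(A\ \ A')$ consists of the first $m$ rows of a unitary matrix.
Adding $k$ vacuum modes and applying this interferometer turns $f_j$ into $g_j(z,u)=f_j(Az+A'u)$.
Measure the $m$ modes $u$ by heterodyne detection: mix each with the vacuum on a balanced beam splitter, then measure the position of
one output and the momentum of the other. With the usual labelling of the results by $\C^m$, a result in a box $\Omega$ leaves the
unnormalized state
$$\pi^{-m}\int_\Omega\ \sum_jg_j(\cdot,u)\,g_j(\cdot,u)^*\,e^{-|u|^2}du.$$
Each map $u\mapsto g_j(\cdot,u)\in{\cal F}_k$ is continuous, and $\|g_j(\cdot,u)\|\le e^{|u|^2/2}\|f_j\|$.
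So the integrand is continuous in trace norm. We conclude by shrinking $\Omega$ to the point $A'^{-1}b$.\\
b) In the position representation of the last mode, $g$ becomes
$$\pi^{-1/4}e^{-x^2/2}\,\E\,g(z,\sqrt2x+i\xi),$$
which is a continuous function of $x$ with values in ${\cal F}_k$. If it does not vanish at $x=0$, we condition on
$|x|<\delta$ and let $\delta$ tend to $0$.\hfill$\square$

\begin{theorem}[$Q_\rho$ has a zero]\label{thm:states}
\ \\
a) There is an integer $\nu\ge1$ such that $z^\nu\in{\cal C}_1$.\\
b) Every product of affine functions on $\C^k$ belongs to ${\cal C}_k$.\\
c) We have ${\cal C}_k={\cal F}_k$ for all $k$.
\end{theorem}

{\bf Proof\ }
Write $\rho=\sum_jf_jf_j^*$ and let $a$ be a zero of $Q_\rho$, so that $f_j(a)=0$ for all $j$.\\
a) Choose a vector $v$ with $|v|<1$ such that the functions $g_j(z)=f_j(a+zv)$ of one variable are not all zero.
By Lemma~\ref{lem:ops}, $\sum_j\|g_j\|^2<\infty$. Let $\nu\ge1$ be the least order of vanishing at $0$ among the $g_j$,
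and write $g_j=\sum_{n\ge\nu}c_{j,n}z^n$. For $0<t<1$, put $g_{j,t}(z)=t^{-\nu}g_j(tz)$. Then
$$\|g_{j,t}-c_{j,\nu}z^\nu\|^2=\sum_{n>\nu}t^{2(n-\nu)}\,n!\,|c_{j,n}|^2\le t^2\|g_j\|^2.$$
By the Cauchy--Schwarz inequality, $\sum_jg_{j,t}g_{j,t}^*$ converges in trace norm, as $t\to0$, to the non-zero operator
$(\sum_j|c_{j,\nu}|^2)\,z^\nu(z^\nu)^*$. For each $t$ it is a multiple of an element of ${\cal S}$, by Lemma~\ref{lem:ops} a).
Since ${\cal S}$ is closed, $z^\nu\in{\cal C}_1$.\\
b) Substituting $(z+u)/2$ for $z$ shows that $(z+u)^\nu\in{\cal C}_2$. Lemma~\ref{lem:ops} b) then gives
$\He_\nu(z)\in{\cal C}_1$. The roots of a Hermite polynomial are simple. If $y$ is one of them, the elements
$t^{-1}\He_\nu(y+tz)$ of ${\cal C}_1$ tend to $\He_\nu'(y)\,z\ne0$. Thus $z\in{\cal C}_1$, and tensor products give
$z_1\cdots z_n\in{\cal C}_n$. Given affine functions $\ell_1,\ldots,\ell_n$ on $\C^k$, we apply Lemma~\ref{lem:ops} a)
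to $\alpha=(t\ell_1,\ldots,t\ell_n)$ with $t>0$ small, and obtain $\ell_1\cdots\ell_n\in{\cal C}_k$.\\
c) Polynomials are dense in ${\cal F}_k$, so it is enough to treat a polynomial $f$ of degree at most $n$, where $n\ge1$.
The $n$-th powers of affine functions span the space of such polynomials. Hence $f=\sum_{j=1}^r\ell_j^n$ with $\ell_j$ affine. Set
$$g_t(z,u)=\prod_{j=1}^r\big(u-j+t\,\ell_j(z)\big)^n,\qquad c_j=\prod_{j'\ne j}(j-j')^n\ne0.$$
For $1\le j\le r$, we have $g_t(z,j)=t^n\big(c_j\ell_j(z)^n+O(t)\big)$, coefficient by coefficient.

On the polynomials in $u$ of degree at most $rn$, consider the bilinear form $(q,h)\mapsto\E\,q(i\xi)h(i\xi)$.
It is non-degenerate, because for each $q$ we can choose $h$ with $h(iy)=\overline{q(iy)}$ for all real $y$.
So there is a polynomial $h$, independent of $t$, such that
$$\E\,q(i\xi)h(i\xi)=\sum_{j=1}^rq(j)/c_j\qquad\mbox{whenever }\deg q\le rn.$$
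As $h$ is a polynomial in one variable, $g_t(z,u)h(u)$ is a product of affine functions. It belongs to ${\cal C}_{k+1}$ by b).
By Lemma~\ref{lem:ops} b), ${\cal C}_k$ contains
$$t^{-n}\,\E\,g_t(z,i\xi)h(i\xi)=t^{-n}\sum_{j=1}^rg_t(z,j)/c_j=f(z)+O(t).$$
These polynomials have bounded degree, so they converge to $f$ in ${\cal F}_k$.\hfill$\square$\\

\textbf{Remark:} Rescaling by a torus inside a closed set, so that only the terms of lowest weight survive, is a standard device in
algebraic geometry. See for example the proof of Theorem~2.1 in~\cite{E}. In optics, $f(z)\mapsto f(tz)$ is known as noiseless
attenuation~\cite{Mi}, and the zeros of the Husimi function are used to grade non-Gaussian states in~\cite{CMG}.

\begin{corollary}[$Q_\rho$ has a zero]\label{coro:states}
Every state on finitely many modes belongs to ${\cal S}$.
\end{corollary}

{\bf Proof\ }
Every state is a limit of finite mixtures of pure states.\hfill$\square$

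\section{Grid encoding}

This section does not involve $\rho$. We use the GKP code~\cite{GKP} in the subsystem form of~\cite{PBM,SDG}, with the normalizable
code states of~\cite{MMY}, and we apply gates by teleportation~\cite{GC}. For GKP architectures without in-line squeezing, see~\cite{T}.\\

Let $d$ be a power of two. Put $\lambda=\sqrt{2\pi/d}$, $I=[-\frac12,\frac12)$, and $\omega^s=e^{2\pi is/d}$ for $s\in\R$.
By Parseval's identity in the variable $\theta$, the Zak transform
$$\tilde f(j,s,\theta)=\sqrt\lambda\sum_{n\equiv j\ ({\rm mod}\ d)}f\big(\lambda(n+s)\big)\,\omega^{n\theta}$$
is a unitary map from $L^2(\R)$ onto $\C^d\otimes L^2(I^2)$. We call $(s,\theta)$ the \textit{syndrome} of the mode.
The displacements $U=e^{i\lambda x}$ and $V=e^{-i\lambda p}$ become
$$U=Z\otimes\omega^s,\qquad V=X\otimes\omega^\theta,$$
where $Z|j\rangle=\omega^j|j\rangle$ and $X|j\rangle=|j+1\rangle$ are the Pauli operators of $\C^d$.
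For $0<\eta\le\frac12$, let $\beta_\eta\in L^2(I^2)$ be the normalized indicator function of $(-\eta,\eta)^2$.

\begin{lemma}\label{lem:sample}
Let $E\subset L^2(\R)$ be a finite-dimensional subspace and let $\varepsilon>0$. There are a power of two $d$, a number
$0<\eta<\frac12$ and an isometry $J:E\to\C^d$ such that $\|\tilde f-Jf\otimes\beta_{1/2-\eta}\|\le\varepsilon\|f\|$ for all $f\in E$.
\end{lemma}

{\bf Proof\ }
First let $f$ be a $C^1$ function supported in $[-L,L]$. Only the integers with $|n|\le L/\lambda+1$ contribute to $\tilde f$,
and they are distinct modulo $d$ when $d$ is large. For these $n$, uniformly in $(s,\theta)$,
$$\big|f(\lambda(n+s))\,\omega^{n\theta}-f(\lambda n)\big|\le\tfrac12\lambda\|f'\|_\infty+\tfrac12\lambda^2|n|\,\|f\|_\infty=O(\lambda).$$
There are $O(1/\lambda)$ of them, so the distance from $\tilde f$ to $\C^d\otimes1$ is $O(\lambda)$.
By density, this distance tends to $0$ as $d\to\infty$ for every $f\in L^2(\R)$, hence uniformly on the unit sphere of $E$.
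For $f\in E$, write $J_0f\otimes1$ for the projection of $\tilde f$ on $\C^d\otimes1$. Then $J_0^*J_0\to1$.
We take $d$ large, $J=J_0(J_0^*J_0)^{-1/2}$, and $\eta$ so small that $\beta_{1/2-\eta}$ is close to $1$.\hfill$\square$\\

An interferometer and two homodyne detectors measure $x_1-x_2$ and $p_1+p_2$. So they measure the commuting unitaries
$$U_1U_2^{-1}=Z_1Z_2^{-1}\,\omega^{s_1-s_2},\qquad V_1V_2=X_1X_2\,\omega^{\theta_1+\theta_2}.$$
A \textit{grid measurement} records only the $d$-th roots of unity nearest to the two results. On the subspace where
\begin{equation}\label{eq:small}
|s_1-s_2|<\tfrac12\quad\mbox{and}\quad|\theta_1+\theta_2|<\tfrac12,
\end{equation}
it is exactly the Bell measurement of $\C^d\otimes\C^d$, that is, the joint measurement of $Z_1Z_2^{-1}$ and $X_1X_2$.\\

For the rest of this section $d=2$, so each mode carries a qubit. A syndrome is \textit{small} if it lies in
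$(-\frac14,\frac14)^2$. Two small syndromes satisfy (\ref{eq:small}). The \textit{encoding} of a vector $\chi$ of $k$ qubits is
$\hat\chi=\chi\otimes\beta_{1/4}^{\otimes k}\in{\cal F}_k$.\\

A \textit{qubit circuit} is a fixed network of \textit{locations}, and its size is their number. A location is a preparation of
$|0\rangle$, a measurement of $Z$, or a gate. The gates are $T={\rm diag}(1,e^{i\pi/4})$ and the Clifford gates on one or two qubits,
including the identity for idle qubits. The choice of a gate may depend on earlier measurement results.
Let $\Phi=(|00\rangle+|11\rangle)/\sqrt2$. Let ${\cal L}$ be the list formed by $|0\rangle$ and the vectors
$\chi_G=(1\otimes G)\Phi^{\otimes e}$, where $G$ is a gate on $e$ qubits, acting on the second halves of the pairs.
Up to phases this list is finite, and each of its members has at most four qubits.\\

To each location we attach a \textit{gadget} made of free operations. It consumes auxiliary \textit{blocks} of modes, which ideally
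are in states $\hat\chi$ with $\chi\in{\cal L}$.
\begin{itemize}
\item A preparation outputs a block for $|0\rangle$.
\item A measurement records, by homodyne detection, the sign of $\cos(\lambda x)=Z\otimes\cos(\pi s)$.
\item A gate $G$ uses three teleportations. To \textit{teleport through $G$}, make a grid measurement of each input mode with the
corresponding mode of the first half of a block for $\chi_G$. With ideal Bell measurements, this applies $GP$, where $P$ is a
Pauli operator given by the records. Next teleport through $GP^{-1}G^{-1}$, which is a Clifford gate, and then through the identity.
Ideally the total effect is $P'G$, where $P'$ is a known Pauli operator. Finally, remove $P'$ with the displacements $U$ and $V$.
\end{itemize}
The third teleportation ensures that the output modes belong to a block which is fixed in advance.

\begin{lemma}\label{lem:gadget}
Suppose that some modes are acted on only by gadgets and by the displacements $U,V$, and are eventually measured or discarded.\\
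a) The joint state of the records and of all other systems is unchanged if the syndromes of these modes are measured beforehand.
Given the syndromes, each gadget is an operation on the qubits of its input modes and of its blocks.\\
b) If the input modes and the blocks of a gadget have small syndromes, and the qubits of each block are in the prescribed pure state,
then the gadget performs its location exactly.
\end{lemma}

{\bf Proof\ }
a) The unitaries $U,V$ and the projections corresponding to the possible records are matrix-valued functions of the syndromes.
In particular, they commute with the syndromes.\\
b) By (\ref{eq:small}), all the grid measurements are Bell measurements. At a fixed syndrome, $U$ and $V$ are $Z$ and $X$ up to
phases, and $\cos(\pi s)>0$.\hfill$\square$

\section{Universality}

We need two known results about finite-dimensional systems.
Theorem~\ref{thm:port} is the port-based teleportation of Ishizaka and Hiroshima~\cite{IH}. They state it in terms of entanglement
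fidelity, which is equivalent in fixed dimension. Theorem~\ref{thm:thr} is the threshold theorem for local stochastic noise
(see~\cite{AB,AGP,G}).

\begin{theorem}[$D\ge2$, $\varepsilon>0$]\label{thm:port}
For $M$ large, let $A_1B_1,\ldots,A_MB_M$ be maximally entangled pairs of $D$-dimensional systems. There is a joint measurement of a
$D$-dimensional input and of $A_1,\ldots,A_M$, with result $i\in\{1,\ldots,M\}$, such that measuring and then keeping only $B_i$
is a channel within $\varepsilon$ of the identity in diamond norm.
\end{theorem}

By \textit{noise of rate $\kappa$} on a qubit circuit, we mean a random choice of a set $F$ of locations, together with operations on the
same qubits which replace them, such that ${\rm Prob}(R\subset F)\le\kappa^{|R|}$ for every set $R$ of locations.

\begin{theorem}\label{thm:thr}
There are constants $\kappa_0>0$ and $c$ with the following property. Given $\varepsilon>0$, every qubit circuit of size $N$ can be
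compiled efficiently into one of size $O(N\log^c(N/\varepsilon))$, with efficient classical control, whose decoded output is within
$\varepsilon$ of the original output, in total variation, under every noise of rate $\kappa_0$.
\end{theorem}

We now combine these results with Corollary~\ref{coro:states}. Matsuura, Menicucci and Yamasaki~\cite{MMY} have proved a threshold
theorem for GKP circuits under general noise, using a gate set which includes squeezing operations and a bound on the energy.
Only our preparations are imperfect, and this allows the direct reduction given in part b).\\

{\noindent\textbf{Theorem~\ref{thm:main}} ($Q_\rho$ has a zero)\textbf{.}\\
{\it a) The state $\rho$ is universal.\\
b) Every state in some neighbourhood of $\rho$ is magic.}}\\

{\bf Proof\ }
a) Let $\Lambda$ be a channel from $k$ modes to $l$ modes. The case $k=0$ is Corollary~\ref{coro:states}, so let $k\ge1$.
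Fix $\varepsilon>0$ and $n$, and let $E\subset{\cal F}_1$ be the space of polynomials of degree at most $n$.
The projections on the spaces $E^{\otimes k}$ tend strongly to the identity as $n\to\infty$. So it suffices to find a protocol whose
restriction to $E^{\otimes k}$ is within $O(\varepsilon)$ of that of $\Lambda$ in diamond norm, with a constant depending only on $k$.
By Corollary~\ref{coro:states}, this protocol may use finitely many arbitrary auxiliary states.

The image under $\Lambda$ of the projection on $E^{\otimes k}$ has finite trace. By truncating the output, we find a subspace
$E'\subset{\cal F}_l$, whose dimension $D\ge2$ is a power of two, and a channel $\Lambda'$ from $E^{\otimes k}$ to $E'$ which is within
$\varepsilon$ of the restriction of $\Lambda$.

Take $d=2^r$, $\eta$ and $J$ from Lemma~\ref{lem:sample}. For each input mode, prepare the state
$$d^{-1/2}\sum_{j=0}^{d-1}\big(|j\rangle\otimes\beta_\eta\big)\otimes\hat e_j$$
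of $1+r$ modes. The first mode is decomposed as $\C^d\otimes L^2(I^2)$, and $\hat e_j$ encodes the $r$ binary digits of $j$.
Make a grid measurement, for this value of $d$, of the input mode and the first auxiliary mode.
At the cost of an error $O(\varepsilon)$, we may replace the inclusion of $E$ in the input mode by the isometry
$f\mapsto Jf\otimes\beta_{1/2-\eta}$. Then (\ref{eq:small}) holds, and the measurement is an exact teleportation.
It leaves the other $r$ modes in the encoding of $PJf$, where $P$ is a known Pauli operator of $\C^d$.

Next prepare the $M$ pairs of Theorem~\ref{thm:port}. Here $A_i$ is a register of $\log_2D$ encoded qubits, and $B_i$ is the subspace
$E'$ of $l$ further modes. Consider the following sequence: undo the operators $P$, apply a channel which undoes $J^{\otimes k}$,
apply $\Lambda'$, and make the measurement of Theorem~\ref{thm:port}. It amounts to a single measurement of finitely many qubits,
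with result $i\in\{1,\ldots,M\}$. Up to phases, the Clifford gates and $T$ generate a dense subgroup of the unitary group, so a
qubit circuit realizes this measurement within $\varepsilon$. By Lemma~\ref{lem:gadget}, gadgets with ideal blocks run that circuit exactly.
We output the modes of $B_i$ and discard all the others. The resulting channel is within $O(\varepsilon)$ of $\Lambda'$, as required.\\

\noindent b) Choose $0<\eta<1/17$ so small that $q=51|{\cal L}|\eta$ satisfies $q<1$ and $3q^{1/3}\le\kappa_0$.
By Corollary~\ref{coro:states}, for each $\chi\in{\cal L}$ there is a $\rho$-protocol whose output $\tau$ satisfies
\begin{equation}\label{eq:fid}
\langle\hat\chi,\tau\hat\chi\rangle>1-\eta^4.
\end{equation}
These finitely many protocols use a bounded number of copies of $\rho$. Hence (\ref{eq:fid}) remains true when $\rho$ is replaced by
any state in some neighbourhood of $\rho$, and we work with such a state. To make a block, we prepare $\tau$. Then, with probability
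$16\eta$, we apply to its modes independent, uniformly chosen elements of $\{1,U,V,UV\}$. These random choices are not used again.

We claim that a block is a mixture in which the ideal case has weight at least $1-17\eta$.
By Lemma~\ref{lem:gadget} a), we may describe $\tau$ by a random list $y$ of syndromes and a state $\tau_y$ of its $k\le4$ qubits.
Put $\phi(y)=\langle\chi,\tau_y\chi\rangle$ if all the syndromes in $y$ are small, and $\phi(y)=0$ otherwise.
The projection on $\hat\chi$ is dominated by the tensor product of $\chi\chi^*$ with the projection on small syndromes.
So (\ref{eq:fid}) gives $\E\,\phi(y)>1-\eta^4$. By Markov's inequality, $\phi(y)\ge1-\eta^2$ with probability at least $1-\eta^2$.
For such $y$ we have $\frac12\|\tau_y-\chi\chi^*\|_1\le\eta$, hence $\tau_y\ge\chi\chi^*-\eta\,1$.
The random displacements leave $y$ unchanged and turn $\tau_y$ into
$$(1-16\eta)\,\tau_y+16\eta\,2^{-k}\,1\ \ge\ (1-16\eta)\,\chi\chi^*.$$
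We may therefore regard the block as being \textit{perfect}, meaning that its syndromes are small and its qubits are exactly in the
state $\chi$, with probability at least $1-\eta^2-16\eta\ge1-17\eta$. This proves the claim. Different blocks are independent.

Given a qubit circuit, compile it by Theorem~\ref{thm:thr} and replace each location by its gadget.
Give each location in advance three blocks for every $\chi\in{\cal L}$, one for each round of teleportation, and discard those which
are not used. Call a location \textit{bad} if one of its blocks is not perfect. These events are independent, and each has probability
at most $q$. Let $F$ be the set of locations which are bad or receive an input from a bad location.

Condition on the syndromes and on the qubit states of all the blocks. The modes which pass from one location to another are fixed in
advance, so their syndromes do not depend on the records. By Lemma~\ref{lem:gadget}, each location now acts as an operation on its own
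qubits, and it acts ideally if it is not in $F$.

It remains to bound ${\rm Prob}(R\subset F)$. If $R\subset F$, we can choose for each element of $R$ a bad location which is either that
element or one of its at most two predecessors. There are at most $3^{|R|}$ possible choices. A location has at most two successors, so
each choice involves at least $|R|/3$ distinct locations. Thus
$${\rm Prob}(R\subset F)\le3^{|R|}q^{|R|/3}\le\kappa_0^{|R|},$$
and Theorem~\ref{thm:thr} applies. Each location costs a bounded number of steps, taken from a finite list which depends only on $\rho$,
and a bounded amount of classical control.\hfill$\square$\\

{\bf Proof of Corollary~\ref{coro:main}\ }
a) We recall Hudson's argument~\cite{H,SC}. A unit vector $f\in{\cal F}_m$ satisfies $|f(z)|\le e^{|z|^2/2}$. If $f$ has no zero, then
$f=e^g$ with $g$ entire and ${\rm Re}\,g\le|z|^2/2$. The Borel--Carath\'eodory inequality, applied on each line through $0$, shows
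that $g$ is a polynomial of degree at most two. So the Husimi function of a pure non-Gaussian state has a zero.\\
b) Let $W$ be a unitary operator on ${\cal F}_m$. The displaced vacua are proportional to the functions $e_u(z)=e^{u\cdot z}$.
The kernel $K(z,u)=(We_u)(z)$ is entire, and $|K(z,u)|\le e^{(|z|^2+|u|^2)/2}$. If $K$ has a zero, Theorem~\ref{thm:main} applies to
some $We_u$. Otherwise, as in a), $K$ is the exponential of a quadratic polynomial, with mixed terms $z\cdot Bu$ say.
If $Bu=0$, then $We_u$ is proportional to $We_0$, which forces $u=0$. So $B$ is invertible. Differentiating $K$, we see that $z_jK$ and
$\partial K/\partial z_j$ are linear combinations of $K$, the $u_iK$ and the $\partial K/\partial u_i$.
This means that, on the span of the $e_u$, the operators $W^{-1}x_jW$ and $W^{-1}p_jW$ are affine combinations of positions and momenta.
That span is a core for each real combination of this kind, so $W$ is Gaussian.\\
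c) Let $\sigma$ be a state and let $\Pi_u$ be the projection on the orthogonal complement of $e_u$. As $|u|\to\infty$, the vectors
$e_u/\|e_u\|$ tend weakly to $0$, so $\Pi_u\sigma\Pi_u\to\sigma$ in trace norm. After normalization, $\Pi_u\sigma\Pi_u$ is a state whose
Husimi function vanishes at $\bar u$. Thus the states to which Theorem~\ref{thm:main} applies are dense, and each of them has a
neighbourhood of magic states.\hfill$\square$

\end{document}
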